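\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\setN}{\mathbb{N}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\marked}{\mathcal{M}}
\newcommand{\defin}[1]{\relax\ifmmode #1\else\emph{#1}\fi}

\title[Macdonald Structure Constants with a Hook Factor]
{Positivity of Macdonald and Jack Structure Constants with a Hook Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

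\begin{abstract}
We give a subtraction-free rule for multiplying an arbitrary Macdonald
polynomial by a Macdonald polynomial of hook shape.  It shows that the
resulting structure constants are positive for all \(0\leq q,t<1\) whenever
the corresponding Littlewood--Richardson coefficient is positive.  This
settles the hook case of the nonnegativity conjecture for Macdonald structure
constants.  In the Jack limit we obtain positivity for every \(\alpha>0\), as
predicted by a conjecture of R.~Stanley.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The Macdonald polynomials \(\defin{P_\lambda}\) are a basis of the symmetric
functions over \(\setQ(q,t)\), and they become the Schur functions at \(q=t\).
The \defin{Macdonald structure constants} \(\defin{f_{\mu\nu}^\lambda(q,t)}\)
are given by
\[
P_\mu P_\nu=\sum_\lambda f_{\mu\nu}^\lambda(q,t)\,P_\lambda.
\]
They deform the Littlewood--Richardson coefficients
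\(\defin{c_{\mu\nu}^\lambda}\).  Setting \(q=t^\alpha\) and letting \(t\to1\)
gives the Jack polynomials, with integral forms \(\defin{J_\lambda}\).
R.~Stanley conjectured in 1989 that
\[
\defin{g_{\mu\nu}^\lambda(\alpha)}\coloneqq
\langle J_\mu J_\nu,J_\lambda\rangle_\alpha
\]
is a polynomial in \(\alpha\) with nonnegative integer
coefficients~\cite[Conj.~8.3]{Stanley1989}.  Polynomiality follows from work
of F.~Knop and S.~Sahi~\cite{KnopSahi1997}, but it is not even known that
\(g_{\mu\nu}^\lambda(\alpha)\geq0\) for \(\alpha>0\).  The two-parameter form
of this inequality is the \defin{nonnegativity conjecture}
\begin{equation}
\label{eq:conjecture}
f_{\mu\nu}^\lambda(q,t)\geq0\qquad(0<q,t<1).
\end{equation}
It comes up in the study of Macdonald-positive
specializations~\cite{Matveev2019}, and in the problem of adding and
multiplying random matrices at general \(\beta\)~\cite{GorinMarcus2020}.

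The Pieri rules give~\eqref{eq:conjecture} when \(\nu\) is a single row or a
single column.  Nonnegativity is also known at special parameters, among them
the Schur case, the zonal cases \(\alpha=2\) and \(\alpha=1/2\), and the
Hall--Littlewood case \(q=0\)~\cite{Schwer2006}.  Product formulas for
certain triples with \(c_{\mu\nu}^\lambda=1\) were found by T.~W.~Cai and
N.~Jing~\cite{CaiJing2014} and by Y.~Naqvi~\cite{Naqvi2016}.  M.~Yip gave an
alcove-walk formula for all structure constants~\cite{Yip2012}, but its terms
have both signs.

We prove~\eqref{eq:conjecture} when \(\nu=(a,1^b)\) is any \defin{hook}, with
no restriction on \(\lambda\), \(\mu\) or the parameters.  Unlike in the
Pieri rules, the multiplicities \(c_{\mu\nu}^\lambda\) in this family are
unbounded.

\begin{introtheorem}[{\hyperref[thm:positivity]
  {see Theorem~\ref*{thm:positivity}}}]
Let \(\nu\) be a hook, and let \(\lambda,\mu\) be arbitrary partitions.  If
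\(c_{\mu\nu}^\lambda=0\), then \(f_{\mu\nu}^\lambda=0\).  Otherwise
\[
f_{\mu\nu}^\lambda(q,t)>0\qquad(0\leq q,t<1).
\]
\end{introtheorem}

The inequality comes from an explicit rule.  The coefficient vanishes unless
\(\lambda/\mu\) is a disjoint union of ribbons \(R_1,\dotsc,R_m\).  Give the
cell in row \(i\) and column \(j\) the weight \(q^{j-1}t^{-i}\), and let
\(A_i\) and \(Z_i\) be the weights of the southwest and northeast end cells
of \(R_i\).  For a word \(\eps\in\{q,t,0\}^m\), put
\[
W(\eps)=\det\left(\frac1{1-\eps_iZ_i/A_k}\right)_{1\leq i,k\leq m}.
\]
This is a Cauchy determinant, so it factors completely.

\begin{introtheorem}[{\hyperref[thm:hookRule]
  {see Theorem~\ref*{thm:hookRule}}}]
Let \(\nu=(a,1^b)\), and let \(\lambda/\mu\) consist of \(m\) ribbons with a
total of \(a+b\) cells in \(h+m\) rows.  Then
\[
f_{\mu\nu}^\lambda(q,t)=\frac{C_{\lambda/\mu}}{C_\nu}\sum_\eps W(\eps),
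\]
where \(\eps\) runs over the words with exactly one letter \(0\) and exactly
\(b-h\) letters \(t\).  The factors \(C_{\lambda/\mu}\) and \(C_\nu\) are
explicit products.  They and all the summands are positive for \(0<q,t<1\).
\end{introtheorem}

Every term of the rule has a positive Jack limit.

\begin{introtheorem}[{\hyperref[thm:jack]{see Theorem~\ref*{thm:jack}}}]
If \(\nu\) is a hook and \(c_{\mu\nu}^\lambda>0\), then
\(g_{\mu\nu}^\lambda(\alpha)\) is a nonempty sum of quotients of products of
nonzero linear forms \(i\alpha+j\), with \(i,j\) nonnegative integers.  In
particular, \(g_{\mu\nu}^\lambda(\alpha)>0\) for all \(\alpha>0\).
\end{introtheorem}

These results fall short of the full conjectures in two ways.  We do not
prove~\eqref{eq:conjecture} for general \(\nu\).  For hooks, we prove that
the values of Stanley's polynomial are positive, but not that its
coefficients are nonnegative.

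The proof starts from the products of a one-row and a one-column Macdonald
polynomial.  In such a product, each ribbon of \(\lambda/\mu\) contributes a
binary choice, and the Pieri weight of the choices is proportional to a
Cauchy determinant.  A hook polynomial is an alternating sum of these
products, by a formula going back to S.~Kerov~\cite{Kerov1992}; see
also~\cite{LassalleSchlosser2006}.  A rank-one perturbation of the Cauchy
matrix lets us evaluate the alternating sum with no signs left over.

Related structures have appeared elsewhere.  B.~Feigin, K.~Hashizume,
A.~Hoshino, J.~Shiraishi and S.~Yanagida described Macdonald polynomials
inside a commutative shuffle algebra~\cite{FHHSY2009}, where determinants of
Izergin type occur; see the work of A.~Garbali and
P.~Zinn-Justin~\cite{GarbaliZinnJustin2022}.  G.~Frieden and
F.~Schreier-Aigner wrote ratios of horizontal and vertical Pieri weights in
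terms of corner coordinates, in their probabilistic dual RSK
correspondence~\cite{FriedenSchreierAigner2024}.

The sections are arranged as follows.  Section~\ref{sec:cauchy} contains the
determinant identity, and Section~\ref{sec:ribbons} recalls the Pieri rules
and describes the shapes that occur.  In Section~\ref{sec:pieriWeights} we
identify the Pieri weights with Cauchy determinants.
Section~\ref{sec:hookRule} proves the hook rule, and
Section~\ref{sec:positivity} deduces positivity.  The Jack limit is taken in
Section~\ref{sec:jack}.

\section{A Cauchy-determinant lemma}
\label{sec:cauchy}

Let \(A=(A_1,\dotsc,A_m)\) and \(B=(B_1,\dotsc,B_m)\) be sequences in a
field, with \(A_k\neq0\) and \(A_k\neq B_i\) for all \(i,k\).  Set
\[
\defin{D(A;B)}\coloneqq
\det\left(\frac1{1-B_i/A_k}\right)_{1\leq i,k\leq m}.
\]
Cauchy's evaluation of this determinant reads
\begin{equation}
\label{eq:cauchy}
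D(A;B)=\prod_{i=1}^m\frac1{1-B_i/A_i}
\prod_{1\leq i<k\leq m}
\frac{(A_i-A_k)(B_i-B_k)}{(A_i-B_k)(B_i-A_k)}.
\end{equation}

\begin{lemma}[Moving one node to zero]
\label{lem:zeroNode}
Let \(B^{(j)}\) be obtained from \(B\) by replacing \(B_j\) with \(0\).  Then
\[
\Bigl(1-\prod_{i=1}^m\frac{B_i}{A_i}\Bigr)D(A;B)
=\sum_{j=1}^mD(A;B^{(j)}).
\]
\end{lemma}

\begin{proof}
Multiply row \(i\) of the matrix by \(B_i\), and divide column \(k\) by
\(A_k\).  This multiplies the determinant by \(\prod_iB_i/A_i\).  Since
\[
\frac{B_i/A_k}{1-B_i/A_k}=\frac1{1-B_i/A_k}-1,
\]
it also subtracts the vector \((1,\dotsc,1)\) from every row.  Expand the
new determinant by multilinearity in the rows.  Terms that use
\((1,\dotsc,1)\) more than once vanish.  Replacing row \(j\) by this vector
is the same as setting \(B_j=0\).  The new determinant is therefore
\(D(A;B)-\sum_jD(A;B^{(j)})\).
\end{proof}

\section{Pieri rules and broken ribbons}
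\label{sec:ribbons}

We follow the conventions of I.~G.~Macdonald~\cite[Ch.~VI]{Macdonald1995}.
Diagrams are drawn in English notation, and \(\defin{\setN}\) includes zero.
Until Section~\ref{sec:positivity}, the parameters \(q\) and \(t\) are
indeterminates.  Write \(\defin{(z;q)_r}\coloneqq\prod_{0\leq i<r}(1-zq^i)\),
and put
\[
\defin{g_r}\coloneqq\frac{(t;q)_r}{(q;q)_r}P_{(r)},
\qquad
\defin{e_r}\coloneqq P_{(1^r)}.
\]
The Pieri rules~\cite[VI, (6.24)]{Macdonald1995} state that
\[
P_\mu g_r=\sum_\kappa\varphi_{\kappa/\mu}P_\kappa,
\qquad
P_\kappa e_r=\sum_\lambda\psi'_{\lambda/\kappa}P_\lambda,
\]
where \(\kappa/\mu\) runs over horizontal strips and \(\lambda/\kappa\) runs
over vertical strips, each with \(r\) cells.

We use the coefficients in row coordinates.  Choose \(N\) at least as large
as the number of parts of every partition involved, and set
\[
\defin{M_j}\coloneqq q^{\mu_j}t^{-j},
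\qquad
\defin{X_j}\coloneqq q^{\kappa_j}t^{-j},
\qquad
\defin{V}\coloneqq\{j:\lambda_j=\kappa_j+1\}.
\]
By~\cite[VI, Sec.~6, (6.13) and Ex.~2]{Macdonald1995},
\begin{align}
\label{eq:phi}
\varphi_{\kappa/\mu}
&=\prod_{1\leq i\leq j\leq N}
\frac{F(X_i/X_j)\,F\bigl(M_i/(tM_{j+1})\bigr)}
     {F(X_i/M_j)\,F\bigl(M_i/(tX_{j+1})\bigr)},\\
\label{eq:psi}
\psi'_{\lambda/\kappa}
&=\prod_{\substack{i<j\\ i\notin V,\ j\in V}}\eta(X_i/X_j),
\end{align}
where
\[
\defin{F(z)}\coloneqq\frac{(tz;q)_\infty}{(qz;q)_\infty},
\qquad
\defin{\eta(z)}\coloneqq\frac{(1-z/t)(1-tz/q)}{(1-z)(1-z/q)}.
\]

A \defin{broken ribbon} is a nonempty skew shape with no \(2\times2\) square.
Its edge-connected components are \defin{ribbons}, which we number
\(R_1,\dotsc,R_m\) from southwest to northeast.  Suppose that \(R_i\) has top
row \(\defin{u_i}\) and bottom row \(\defin{v_i}\).  With the convention
\(\mu_0=\infty\), we have
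\begin{equation}
\label{eq:ribbonRows}
\lambda_{u_i}\leq\mu_{u_i-1},
\qquad
\lambda_j=\mu_{j-1}+1\quad(u_i<j\leq v_i).
\end{equation}
The \defin{height} and \defin{width} of \(R_i\) are
\(\defin{h_i}\coloneqq v_i-u_i\) and
\(\defin{w_i}\coloneqq\lambda_{u_i}-\mu_{v_i}-1\), so that \(R_i\) has
\(h_i+w_i+1\) cells.  Put \(\defin{h}\coloneqq\sum_ih_i\) and
\(\defin{w}\coloneqq\sum_iw_i\).  The two end cells of \(R_i\) have weights
\begin{equation}
\label{eq:endWeights}
\defin{A_i}\coloneqq q^{\mu_{v_i}}t^{-v_i},
\qquad
\defin{Z_i}\coloneqq q^{\lambda_{u_i}-1}t^{-u_i}=q^{w_i}t^{h_i}A_i.
\end{equation}
For a word \(\eps\in\{q,t,0\}^m\), let \(\defin{n_q(\eps)}\) and
\(\defin{n_t(\eps)}\) count its letters \(q\) and \(t\), and define
\[
\defin{B_i}\coloneqq\eps_iZ_i,
\qquad
\defin{W(\eps)}\coloneqq D(A;B).
\]

Call a Laurent monomial \(q^it^j\) \defin{small} if \(i,j\in\setN\) and
\((i,j)\neq(0,0)\).  The next lemma shows that \(W(\eps)\) is always defined.
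Together with~\eqref{eq:cauchy}, it also shows that \(W(\eps)\neq0\) when
\(\eps\) has at most one zero.

\begin{lemma}[Interlacing]
\label{lem:interlacing}
If \(\eps\in\{q,t\}^m\), then in the sequence
\[
A_1,\ B_1,\ A_2,\ B_2,\ \dotsc,\ A_m,\ B_m
\]
the quotient of any term by an earlier term is small.
\end{lemma}

\begin{proof}
A product of small monomials is small, so we only compare consecutive terms.
By~\eqref{eq:endWeights}, \(B_i/A_i=\eps_iq^{w_i}t^{h_i}\) is small.  Next,
\[
\frac{A_{i+1}}{B_i}
=\frac{qt}{\eps_i}\,
q^{\mu_{v_{i+1}}-\lambda_{u_i}}\,t^{u_i-1-v_{i+1}}.
\]
Here \(v_{i+1}\leq u_i-1\), and hence
\(\mu_{v_{i+1}}\geq\mu_{u_i-1}\geq\lambda_{u_i}\)
by~\eqref{eq:ribbonRows}.  This quotient is small as well.
\end{proof}

A partition \(\kappa\) is \defin{intermediate} for \((\lambda,\mu)\) if
\(\kappa/\mu\) is a horizontal strip and \(\lambda/\kappa\) is a vertical
strip.

\begin{lemma}[Intermediate partitions]
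\label{lem:intermediate}
Let \(\lambda\neq\mu\).  An intermediate partition exists if and only if
\(\mu\subseteq\lambda\) and \(\lambda/\mu\) is a broken ribbon.  In that case
the intermediate partitions are the \(2^m\) partitions
\(\defin{\kappa(\eps)}\), for \(\eps\in\{q,t\}^m\), where
\[
\kappa(\eps)_j=
\begin{cases}
\lambda_j,&\text{if }\lambda_j=\mu_j,\text{ or if }j=u_i\text{ and }\eps_i=q,\\
\lambda_j-1,&\text{otherwise.}
\end{cases}
\]
Moreover, \(|\kappa(\eps)/\mu|=w+n_q(\eps)\) and
\(|\lambda/\kappa(\eps)|=h+n_t(\eps)\).
\end{lemma}

\begin{proof}
The two strip conditions say that
\[
\max(\mu_j,\lambda_j-1)\leq\kappa_j\leq\min(\lambda_j,\mu_{j-1})
\qquad\text{for all }j.
\]
Any integer solution is a partition, because
\(\kappa_j\geq\mu_j\geq\kappa_{j+1}\).  A solution exists exactly when
\(\mu_j\leq\lambda_j\leq\mu_{j-1}+1\) for all \(j\), which is the condition
for a broken ribbon.  By~\eqref{eq:ribbonRows}, there are two choices for
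\(\kappa_j\) when \(j\) is the top row of a ribbon, and the stated value is
forced in every other row.  Finally, \(R_i\) contributes one cell to
\(\lambda/\kappa(\eps)\) in each of its \(h_i\) lower rows, and one more if
\(\eps_i=t\).  Its remaining cells lie in \(\kappa(\eps)/\mu\).
\end{proof}

\section{Pieri weights as Cauchy determinants}
\label{sec:pieriWeights}

For a broken ribbon \(\lambda/\mu\) and \(\eps\in\{q,t\}^m\), define the
\defin{Pieri weight}
\[
\defin{K(\eps)}\coloneqq
\varphi_{\kappa(\eps)/\mu}\,\psi'_{\lambda/\kappa(\eps)}.
\]
Its dependence on \(\eps\) involves only the end cells of the ribbons.

\begin{proposition}[Cauchy form of the Pieri weights]
\label{prop:cauchyPieri}
The quotient
\[
\defin{C_{\lambda/\mu}}\coloneqq\frac{K(\eps)}{W(\eps)}
\]
is the same for all \(\eps\in\{q,t\}^m\).
\end{proposition}

\begin{proof}
It is enough to compare two words \(\eps,\eps^+\) that differ only in
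position \(i\), with \(\eps_i=t\) and \(\eps^+_i=q\).  Write \(u=u_i\) and
\(Z=Z_i\), and let \(\kappa\), \(X_j\), \(V\) and \(B_k\) refer to \(\eps\).
Then \(X_u=Z\) and \(u\in V\).  Passing to \(\eps^+\) replaces \(X_u\) by
\(qZ\), removes \(u\) from \(V\), and leaves the other rows unchanged.  Put
\[
\defin{G(s)}\coloneqq\frac{s-tZ}{s-qZ}.
\]
We evaluate \(G\) at the monomials \(M_j\), and at \(X_j\) and \(tX_j\) for
\(j\neq u\).  None of them equals \(qZ=q^{\lambda_u}t^{-u}\) or
\(tZ=q^{\lambda_u-1}t^{1-u}\), since
\(\kappa_{u+1}\leq\mu_u<\lambda_u\) and, for \(u>1\),
\(\kappa_{u-1}\geq\mu_{u-1}\geq\lambda_u\).  All these values of \(G\) are
therefore finite and nonzero.

We first treat \(\varphi\), using \(F(qz)/F(z)=(1-qz)/(1-tz)\).  The factors
of~\eqref{eq:phi} that contain \(X_u\) are
\[
\frac1{F(X_u/M_u)},
\qquad
\frac{F(X_u/X_j)}{F(X_u/M_j)}\quad(j>u),
\qquad
\frac{F(X_j/X_u)}{F\bigl(M_j/(tX_u)\bigr)}\quad(j<u).
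\]
When \(X_u\) changes from \(Z\) to \(qZ\), the first of these is multiplied
by \(G(M_u)\).  The other two are multiplied, respectively, by
\begin{align*}
\frac{(1-qZ/X_j)(1-tZ/M_j)}{(1-tZ/X_j)(1-qZ/M_j)}
&=\frac{G(M_j)}{G(X_j)}&&(j>u),\\
\frac{\bigl(1-tX_j/(qZ)\bigr)\bigl(1-M_j/(tZ)\bigr)}
     {(1-X_j/Z)\bigl(1-M_j/(qZ)\bigr)}
&=\frac{G(M_j)}{G(tX_j)}&&(j<u).
\end{align*}

In~\eqref{eq:psi}, we gain a factor \(\eta(qZ/X_j)\) for each \(j>u\) with
\(j\in V\), and we lose a factor \(\eta(X_j/Z)\) for each \(j<u\) with
\(j\notin V\).  Direct substitution gives
\[
\eta(qZ/X_j)=\eta(X_j/Z)
=\frac{(X_j-tZ)(tX_j-qZ)}{(X_j-qZ)(tX_j-tZ)}
=\frac{G(X_j)}{G(tX_j)}.
\]
After we combine the two computations, rows above and below \(u\) contribute
in the same way:
\begin{equation}
\label{eq:rowProduct}
\frac{K(\eps^+)}{K(\eps)}
=G(M_u)\prod_{\substack{1\leq j\leq N\\ j\neq u}}\frac{G(M_j)}{G(Y_j)},
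\qquad
\defin{Y_j}\coloneqq
\begin{cases}
tX_j,&j\in V,\\
X_j,&j\notin V.
\end{cases}
\end{equation}

Lemma~\ref{lem:intermediate} and~\eqref{eq:ribbonRows} determine \(Y_j\).  If
row \(j\) does not meet \(\lambda/\mu\), then \(Y_j=M_j\).  If
\(u_k<j\leq v_k\), then \(j\in V\) and \(\kappa_j=\mu_{j-1}\), so
\(Y_j=M_{j-1}\).  If \(j=u_k\) with \(k\neq i\), then \(Y_j=\eps_kZ_k=B_k\).
The product in~\eqref{eq:rowProduct} thus telescopes along each ribbon.
Since \(M_{v_k}=A_k\), we obtain
\begin{equation}
\label{eq:ratio}
\frac{K(\eps^+)}{K(\eps)}
=\frac{\prod_{k=1}^mG(A_k)}{\prod_{k\neq i}G(B_k)}.
\end{equation}

On the other hand,~\eqref{eq:cauchy} shows that \(D(A;B)\), as a function of
\(B_i\), is a constant multiple of
\(\prod_{k\neq i}(B_k-B_i)/\prod_k(A_k-B_i)\).  Changing \(B_i\) from \(tZ\)
to \(qZ\) multiplies it by the right-hand side of~\eqref{eq:ratio}.  Hence
\(K(\eps^+)/K(\eps)=W(\eps^+)/W(\eps)\).
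\end{proof}

\begin{example}[Hooks]
\label{ex:hookConstant}
A straight shape is a broken ribbon exactly when it is a hook
\(\nu=(a,1^b)\), with \(a\geq1\) and \(b\geq0\).  It has \(m=1\), \(w=a-1\)
and \(h=b\).  For the word \(\eps=(q)\), we have \(\kappa(\eps)=(a)\) and
\(W(\eps)=1/(1-q^at^b)\).  Also
\(\varphi_{(a)/\emptyset}=(t;q)_a/(q;q)_a\), and
\[
\psi'_{\nu/(a)}=\prod_{j=1}^b\eta(q^at^j)
=\frac{(1-q^a)(1-q^{a-1}t^{b+1})}{(1-q^at^b)(1-q^{a-1}t)}.
\]
Writing \(\defin{C_\nu}\coloneqq C_{\nu/\emptyset}\), we find
\begin{equation}
\label{eq:hookConstant}
C_{(a,1^b)}=\frac{(t;q)_{a-1}}{(q;q)_{a-1}}\,(1-q^{a-1}t^{b+1}).
\end{equation}
\end{example}

\section{The hook rule}
\label{sec:hookRule}

A word in \(\{q,t,0\}^m\) is \defin{marked} if it has exactly one zero.  Let
\(\defin{\marked_{m,d}}\) be the set of marked words with \(n_t(\eps)=d\).
It has \(m\binom{m-1}{d}\) elements for \(0\leq d\leq m-1\), and it is empty
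for all other integers \(d\).

\begin{theorem}[Hook rule]
\label{thm:hookRule}
Let \(\nu=(a,1^b)\).  Then \(f_{\mu\nu}^\lambda=0\) unless \(\lambda/\mu\) is
a broken ribbon with \(a+b\) cells.  If it is such a shape, with \(m\)
components and total height \(h\), then
\begin{equation}
\label{eq:hookRule}
f_{\mu\nu}^\lambda(q,t)
=\frac{C_{\lambda/\mu}}{C_\nu}\sum_{\eps\in\marked_{m,b-h}}W(\eps).
\end{equation}
\end{theorem}

\begin{proof}
Let \(n=a+b\).  With two further indeterminates \(x,y\), put
\[
\defin{S_n}\coloneqq\sum_{r+s=n}(1-q^rt^s)\,x^ry^s\,g_re_s.
\]
We compute the coefficient \([P_\lambda]P_\mu S_n\) by applying the two Pieri
rules in turn.  By Lemma~\ref{lem:intermediate}, it vanishes unless
\(\lambda/\mu\) is a broken ribbon with \(n\) cells.  For such a shape, the
word \(\eps\in\{q,t\}^m\) contributes to the term with \(r=w+n_q(\eps)\) and
\(s=h+n_t(\eps)\).  For this term,~\eqref{eq:endWeights} gives
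\(q^rt^s=\prod_iB_i/A_i\).  Proposition~\ref{prop:cauchyPieri} and
Lemma~\ref{lem:zeroNode} now yield
\[
[P_\lambda]P_\mu S_n
=C_{\lambda/\mu}\,x^wy^h
\sum_{\eps\in\{q,t\}^m}x^{n_q(\eps)}y^{n_t(\eps)}
\sum_{j=1}^mW(\eps^{(j)}),
\]
where \(\eps^{(j)}\) is \(\eps\) with its \(j\)-th letter replaced by zero.
Each marked word arises twice, once by erasing a \(q\) and once by erasing a
\(t\).  Therefore
\begin{equation}
\label{eq:markedSum}
[P_\lambda]P_\mu S_n
=(x+y)\,C_{\lambda/\mu}\,x^wy^h
\sum_{\eps\text{ marked}}x^{n_q(\eps)}y^{n_t(\eps)}W(\eps).
\end{equation}

Apply this first with \(\mu=\emptyset\).  Only hooks occur.  For each of them
the only marked word is \((0)\), which has weight \(1\).  Thus
\begin{equation}
\label{eq:kerov}
S_n=(x+y)\sum_{s=0}^{n-1}
C_{(n-s,1^s)}\,x^{n-1-s}y^s\,P_{(n-s,1^s)}.
\end{equation}
Now substitute~\eqref{eq:kerov} into \([P_\lambda]P_\mu S_n\) for general
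\(\mu\), divide by \(x+y\), and take the coefficient of \(x^{a-1}y^b\).  The
result is \(C_\nu f_{\mu\nu}^\lambda\).  Since \(C_\nu\neq0\), this proves
the vanishing statement, and comparison with~\eqref{eq:markedSum}
gives~\eqref{eq:hookRule}.
\end{proof}

Identity~\eqref{eq:kerov} is a generating-function form of the alternating
hook expansion mentioned in the introduction.  The signs in that expansion
come from dividing by \(x+y\).  Lemma~\ref{lem:zeroNode} exhibits this factor
in every matrix coefficient of \(S_n\), so no signs are needed.

\begin{example}[Two components]
\label{ex:twoComponents}
Let \(\lambda=(3,1)\), \(\mu=(1)\) and \(\nu=(2,1)\).  After rescaling all
weights by \(t^2\), we have \(A_1=Z_1=1\), \(A_2=qt\) and \(Z_2=q^2t\).  The
set \(\marked_{2,1}\) consists of \((t,0)\) and \((0,t)\), and
\begin{align*}
W(t,0)+W(0,t)
&=\frac{1-qt}{(1-q)(1-t)}+\frac{qt}{1-q^2t^2}\\
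&=\frac{(1-q^2t)(1-qt^2)}{(1-q)(1-t)(1-q^2t^2)}.
\end{align*}
The word \((t,t)\) has \(\kappa=(2)\) and \(K=(1-t)/(1-q)\).  It gives
\[
C_{\lambda/\mu}=\frac{(1-t)^2(1-q^2t^2)}{1-q^2t},
\qquad\text{while}\qquad
C_\nu=\frac{(1-t)(1-qt^2)}{1-q}.
\]
Hence \(f_{\mu\nu}^\lambda=1\), as it must be for \(\lambda=\mu+\nu\).
\end{example}

The exponentially many terms of the rule can be collected into a single
determinant of size \(m+1\).

\begin{corollary}[Determinantal form]
\label{cor:determinant}
Let \(\lambda/\mu\) be a broken ribbon with \(m\) components, let
\(\mathbf1\) be the column vector of \(m\) ones, and let \(L\) be the
\(m\times m\) matrix with entries
\[
L_{ik}=\frac1{1-qZ_i/A_k}+\frac y{1-tZ_i/A_k}.
\]
For every hook \(\nu=(a,1^b)\) with \(a+b=|\lambda/\mu|\),
\[
f_{\mu\nu}^\lambda(q,t)
=\frac{C_{\lambda/\mu}}{C_\nu}\,[y^{b-h}]
\det\begin{pmatrix}L&\mathbf1\\-\mathbf1^{\mathsf T}&0\end{pmatrix}.
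\]
\end{corollary}

\begin{proof}
The bordered determinant is the sum of all cofactors of \(L\).  Equivalently,
it is the sum over \(j\) of the determinant of \(L\) with row \(j\) replaced
by ones.  Expanding the other rows by multilinearity gives the sum of
\(y^{n_t(\eps)}W(\eps)\) over all marked words.  Now
use~\eqref{eq:hookRule}.
\end{proof}

\section{Positivity}
\label{sec:positivity}

A \defin{binomial quotient} is a quotient of two finite products of factors
\(1-z\), where each \(z\) is a small monomial.  It is defined and strictly
positive at every point with \(0\leq q,t<1\).

The Pieri coefficients are binomial quotients.  Indeed,
\cite[VI, (6.24)]{Macdonald1995} writes them as products of factors
\begin{equation}
\label{eq:armLeg}
\left(\frac{1-q^{i}t^{j+1}}{1-q^{i+1}t^{j}}\right)^{\pm1},
\end{equation}
where \(i\) and \(j\) are the arm and leg lengths of a cell.

\begin{lemma}[Signs of the terms]
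\label{lem:signs}
Let \(\lambda/\mu\) be a broken ribbon with \(m\) components.
\begin{enumerate}
\item The constant \(C_{\lambda/\mu}\) is a binomial quotient, with \(m\)
more factors in the numerator than in the denominator.
\item If \(\eps\) is marked and \(\eps_j=0\), then \(W(\eps)\) is
\(\prod_{k>j}\eps_kq^{w_k}t^{h_k}\) times a binomial quotient, with \(m-1\)
more factors in the denominator than in the numerator.
\end{enumerate}
\end{lemma}

\begin{proof}
The factor of~\eqref{eq:cauchy} indexed by \(i<k\) equals
\[
\begin{cases}
\dfrac{(1-A_k/A_i)(1-B_k/B_i)}{(1-B_k/A_i)(1-A_k/B_i)},
&\text{if }\eps_i\neq0\text{ and }\eps_k\neq0,\\[12pt]
\dfrac{1-A_k/A_i}{1-A_k/B_i},
&\text{if }\eps_i\neq0\text{ and }\eps_k=0,\\[12pt]
\dfrac{B_k}{A_k}\cdot\dfrac{1-A_k/A_i}{1-B_k/A_i},
&\text{if }\eps_i=0\text{ and }\eps_k\neq0.
\end{cases}
\]
By Lemma~\ref{lem:interlacing}, every monomial displayed here is small.  In
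addition,~\eqref{eq:cauchy} has one factor \(1/(1-B_i/A_i)\) for each nonzero
letter, and \(B_i/A_i=\eps_iq^{w_i}t^{h_i}\).  This proves the second claim.
For \(\eps\in\{q,t\}^m\), it shows that \(W(\eps)\) is a binomial quotient
with \(m\) more factors in the denominator.  By~\eqref{eq:armLeg},
\(K(\eps)\) is a binomial quotient with equally many factors above and below.
The first claim follows from \(C_{\lambda/\mu}=K(\eps)/W(\eps)\).
\end{proof}

\begin{theorem}[Positivity for a hook factor]
\label{thm:positivity}
Let \(\nu\) be a hook, and let \(\lambda,\mu\) be partitions.  If
\(c_{\mu\nu}^\lambda=0\), then \(f_{\mu\nu}^\lambda=0\).  Otherwise
\(f_{\mu\nu}^\lambda(q,t)>0\) for all \(0\leq q,t<1\).
\end{theorem}

\begin{proof}
Write \(\nu=(a,1^b)\) and \(n=a+b\).  We first recall the classical
coefficient.  At \(q=t\), all Pieri coefficients equal \(1\), and so
Lemma~\ref{lem:intermediate} gives
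\[
[P_\lambda]P_\mu S_n=(1-t^n)\,x^wy^h(x+y)^m
\]
for a broken ribbon with \(n\) cells, and zero for other shapes.
By~\eqref{eq:hookConstant}, every constant in~\eqref{eq:kerov} becomes
\(1-t^n\).  Hence \(c_{\mu\nu}^\lambda=\binom{m-1}{b-h}\) for such a broken
ribbon, and \(c_{\mu\nu}^\lambda=0\) otherwise.

It follows that \(c_{\mu\nu}^\lambda>0\) exactly when the sum
in~\eqref{eq:hookRule} is present and nonempty.  This proves the vanishing
statement.  If the sum is nonempty, Lemma~\ref{lem:signs} shows that
\(C_{\lambda/\mu}/C_\nu\) is positive and that every summand is nonnegative
for \(0\leq q,t<1\).  Some word in \(\marked_{m,b-h}\) has its zero in the
last position.  The weight of this word is a binomial quotient, so it is
strictly positive.
\end{proof}

In a fixed number of variables, shifts and duality enlarge the family of
admissible factors.

\begin{corollary}[Shifted and complemented hooks]
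\label{cor:complement}
Let \(\lambda,\mu,\nu\) have at most \(N\) parts, where \(N\geq2\), and
suppose that \(\nu_2-\nu_N\leq1\) or \(\nu_1-\nu_{N-1}\leq1\).  For
\(0<q,t<1\) we have \(f_{\mu\nu}^\lambda(q,t)\geq0\), with strict inequality
if and only if \(c_{\mu\nu}^\lambda>0\).
\end{corollary}

\begin{proof}
We may compute in \(N\) variables.  Adding \((1^N)\) to an index multiplies
the polynomial by \(x_1\dotsm x_N\)~\cite[VI, (4.17)]{Macdonald1995}.  This
defines \(P_\lambda\) for every weakly decreasing \(\lambda\in\setZ^N\), and
the structure constants are unchanged when the same multiple of \((1^N)\) is
added to the upper index and to one lower index.  If \(\nu_2-\nu_N\leq1\),
then \(\nu-\nu_N(1^N)\) is a hook or is empty.  Theorem~\ref{thm:positivity}
applies in the first case, and the second case is trivial.

For the other family, put \(\defin{\nu^*}\coloneqq(-\nu_N,\dotsc,-\nu_1)\).
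The \(P_\lambda\) are orthogonal for a scalar product given by integration
over the unit torus~\cite[VI, Sec.~9]{Macdonald1995}.  Its weight function is
positive almost everywhere and invariant under inversion of all variables.
Triangularity and orthogonality therefore give
\(P_\nu(x_1^{-1},\dotsc,x_N^{-1})=P_{\nu^*}(x_1,\dotsc,x_N)\).  Consequently,
\[
f_{\mu\nu}^\lambda\,\langle P_\lambda,P_\lambda\rangle
=\langle P_\mu P_\nu,P_\lambda\rangle
=\langle P_\mu,P_\lambda P_{\nu^*}\rangle
=f_{\lambda\nu^*}^\mu\,\langle P_\mu,P_\mu\rangle.
\]
At \(q=t\) this says that \(c_{\mu\nu}^\lambda=c_{\lambda\nu^*}^\mu\).  If
\(\nu_1-\nu_{N-1}\leq1\), then \(\nu^*\) belongs to the first family, and the
claim follows.
\end{proof}

\section{Jack structure constants}
\label{sec:jack}

Fix \(\alpha>0\).  The Jack polynomial \(P_\lambda^{(\alpha)}\) is the limit
of \(P_\lambda\) as \(t\to1\) with
\(q=t^\alpha\)~\cite[VI, Sec.~10]{Macdonald1995}.  Let
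\(\defin{f_{\mu\nu}^\lambda(\alpha)}\) be the limit of the structure
constant.  If \(a(s)\) and \(l(s)\) denote the arm and leg lengths of a cell
\(s\in\lambda\), put
\[
\defin{H_\lambda}\coloneqq\prod_{s\in\lambda}\bigl(\alpha a(s)+l(s)+1\bigr),
\qquad
\defin{H'_\lambda}\coloneqq
\prod_{s\in\lambda}\bigl(\alpha a(s)+l(s)+\alpha\bigr).
\]
The integral forms \(J_\lambda=H_\lambda P_\lambda^{(\alpha)}\) are
orthogonal, with
\(\langle J_\lambda,J_\lambda\rangle_\alpha=H_\lambda H'_\lambda\)
\cite{Stanley1989}.  Thus
\begin{equation}
\label{eq:stanleyNormalization}
g_{\mu\nu}^\lambda(\alpha)=H_\mu H_\nu H'_\lambda\,f_{\mu\nu}^\lambda(\alpha).
\end{equation}

For a broken ribbon \(\lambda/\mu\) and a word \(\eps\), define
\(\defin{x_i}\) and, when \(\eps_i\neq0\), \(\defin{y_i}\) by
\(A_i=t^{x_i}\) and \(B_i=t^{y_i}\).  Explicitly,
\[
x_i=\alpha\mu_{v_i}-v_i,
\qquad
y_i=x_i+\alpha w_i+h_i+
\begin{cases}\alpha,&\eps_i=q,\\ 1,&\eps_i=t.\end{cases}
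\]
For a marked word with \(\eps_j=0\), put
\[
\defin{\widehat W(\eps)}\coloneqq
\prod_{i\neq j}\frac{x_j-x_i}{(y_i-x_i)(x_j-y_i)}
\prod_{\substack{i<k\\ i,k\neq j}}
\frac{(x_k-x_i)(y_k-y_i)}{(y_k-x_i)(x_k-y_i)}.
\]
Finally, let \(\defin{\widehat C_{\lambda/\mu}}\) be obtained from the
binomial quotient \(C_{\lambda/\mu}\) by replacing each factor \(1-q^it^j\)
with \(i\alpha+j\).

\begin{theorem}[Jack hook rule]
\label{thm:jack}
Let \(\nu=(a,1^b)\).  If \(c_{\mu\nu}^\lambda=0\), then
\(g_{\mu\nu}^\lambda=0\).  Otherwise
\[
g_{\mu\nu}^\lambda(\alpha)
=H_\mu H_\nu H'_\lambda\,
\frac{\widehat C_{\lambda/\mu}}{\widehat C_\nu}
\sum_{\eps\in\marked_{m,b-h}}\widehat W(\eps).
\]
The sum has \(m\,c_{\mu\nu}^\lambda\) terms.  The prefactor and each term are
quotients of products of nonzero linear forms \(i\alpha+j\) with
\(i,j\in\setN\).  In particular, \(g_{\mu\nu}^\lambda(\alpha)>0\) for every
\(\alpha>0\).
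\end{theorem}

\begin{proof}
In the limit, monomials tend to \(1\) and \((1-q^it^j)/(1-t)\) tends to
\(i\alpha+j\).  By Lemma~\ref{lem:signs} and the factors listed in its proof,
\[
\frac{C_{\lambda/\mu}}{(1-t)^m}\to\widehat C_{\lambda/\mu},
\qquad
\frac{C_\nu}{1-t}\to\widehat C_\nu,
\qquad
(1-t)^{m-1}W(\eps)\to\widehat W(\eps),
\]
and all three limits have the stated form.  The powers of \(1-t\) cancel in
each term of~\eqref{eq:hookRule}.  The formula now follows
from~\eqref{eq:stanleyNormalization}.  The vanishing statement and the
equality \(c_{\mu\nu}^\lambda=\binom{m-1}{b-h}\), which gives the number of
terms, come from Theorem~\ref{thm:positivity} and its proof.
\end{proof}

\begin{example}[Multiplicity two]
\label{ex:staircase}
Let \(\lambda=(3,2,1)\) and \(\mu=\nu=(2,1)\), so that \(m=3\), \(h=0\) and
\(c_{\mu\nu}^\lambda=2\).  Take \(\alpha=2\).  Up to a common shift,
\((x_1,x_2,x_3)=(0,3,6)\), and the six terms are
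\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
\eps&(q,t,0)&(t,q,0)&(q,0,t)&(t,0,q)&(0,q,t)&(0,t,q)\\
\hline
\widehat W(\eps)&\frac{27}{16}&\frac{54}{25}&\frac{135}{112}
&\frac{189}{400}&\frac{27}{70}&\frac{27}{80}
\end{array}
\]
Their sum is \(2187/350\).  The word \((t,t,t)\) has \(K=1\), and it gives
\(\widehat C_{\lambda/\mu}=560/729\).  Since \(\widehat C_\nu=2\), we obtain
\(f_{\mu\nu}^\lambda(2)=12/5\) and
\[
g_{\mu\nu}^\lambda(2)=4\cdot4\cdot1600\cdot\tfrac{12}5=61440.
\]
\end{example}

The individual terms in Theorem~\ref{thm:jack} are rational functions of
\(\alpha\).  For this reason the theorem does not determine the signs of the
coefficients of their sum.

\begin{question}
\label{question:coefficients}
Can the terms in Theorem~\ref{thm:jack}, or the determinant in
Corollary~\ref{cor:determinant}, be rearranged to show that
\(g_{\mu\nu}^\lambda(\alpha)\in\setN[\alpha]\) for every hook \(\nu\)?
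\end{question}

\end{document}
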